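\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{define}[equation]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lp}{l^{\mathrm{proj}}}
\newcommand{\llin}{l^{\mathrm{lin}}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
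\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title[Characterising UBERG]{Characterising profinite groups with few irreducible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the finitely generated profinite groups with uniformly bounded exponential representation growth (UBERG) in terms of their crown-based powers. This closes the gap between the necessary condition and the sufficient condition of Corob Cook, Kionke and Vannacci. The missing ingredient is an integer attached to each non-abelian chief factor, which measures how far its natural projective representation is from being linear. We deduce the result from a criterion for UBERG that holds for all profinite groups, finitely generated or not. Examples show that thresholds throughout the range between the two earlier conditions occur, and that extraspecial groups give a further obstruction when finite generation fails.
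\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Probabilistic properties of profinite groups are often equivalent to the polynomial growth of a counting function. The model result is the theorem of Mann and Shalev \cite{MS}, which relates positive finite generation (PFG) to the number of maximal subgroups. Here we count modules. Let $R_G(m)$ be the number of isomorphism classes of simple $G$-modules of order at most $m$. The profinite group $G$ has \emph{UBERG} if $R_G(m)\le m^c$ for some $c$ and all $m\ge2$. Kionke and Vannacci introduced this property in \cite{KV} and proved that, among finitely presented profinite groups, it is equivalent to being positively finitely related (PFR). It also governs the convergence of the zeta function of \cite{Weil}, and Pagano and Shusterman \cite{PS} recently determined when it holds for the random groups of Liu and Wood.

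For PFG there is a structural criterion, due to Jaikin-Zapirain and Pyber \cite[Theorem 11.1]{JP}. Let $L$ range over the finite monolithic groups with non-abelian socle $K$, and let $L_k$ range over their crown-based powers that are quotients of $G$. A finitely generated $G$ is PFG exactly when $k$ is polynomially bounded in the least degree of a faithful transitive action of $K$.

For UBERG, the closest result we know is that of Corob Cook, Kionke and Vannacci \cite[Theorem A]{CKV}. It uses two lengths $\lp(K)$ and $\llin(K)$, modelled on the smallest projective and the smallest linear representations, and says the following.
\begin{enumerate}[(a)]
\item If $G$ is finitely generated and $k\le\lp(K)^b$ for a fixed $b$, then $G$ has UBERG.
\item If $G$ has UBERG, then $k\le\llin(K)^b$ for a fixed $b$.
\end{enumerate}
These bounds are far apart. For $K=\PSL_n(q)$ with $n$ large and $\gcd(n,q-1)>1$, the two lengths are $q^n$ and $q^{n^2}$. Moreover, \cite[Theorem B]{CKV} exhibits two groups with the same quotients $L_k$, only one of which has UBERG. An exact criterion must therefore take account of how $L_k$ arises as a quotient of $G$. In this article we give such a criterion, and we also treat groups that are not finitely generated.

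\subsection*{Main results}

Let $A$ be a non-abelian chief factor of $G$, and let $S$ be one of its simple factors. Suppose that $S$ is classical, with natural module $F^n$ and $n\ge9$. The normaliser of $S$ in $G$, or a subgroup of index two in it, then acts projectively and semilinearly on $F^n$. The obstruction to lifting this action is a class $\alpha$ in the second cohomology of that subgroup with coefficients in $F^\times$. The \emph{lifting index} $\mu_G(A)$ is the least dimension in which $\alpha$ is the class of such an action. Thus $1\le\mu_G(A)\le n$, and $\mu_G(A)=1$ exactly when $\alpha$ is trivial. For all other $S$ we put $\mu_G(A)=1$. Precise definitions are in Section~\ref{sec:index}.

\begin{introthm}\label{thm:A}
A finitely generated profinite group $G$ has UBERG if and only if there is a constant $b$ with the following property.
\begin{enumerate}
\item[$(\ast)$] Let $L$ be a finite monolithic group with non-abelian socle $K$, and let $G\to L_k$ be an epimorphism. If all $k$ minimal normal subgroups of $L_k$, regarded as chief factors of $G$, have lifting index at most $\mu$, then
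\[
k\le\lp(K)^{b\mu}.
\]
\end{enumerate}
More precisely, there is an absolute constant $C$ such that, for $b,c,d\ge1$, the following hold. If $G$ is $d$-generated and satisfies $(\ast)$, then $R_G(m)\le m^{C(b+d)}$ for all $m\ge2$. If $G$ is any profinite group with $R_G(m)\le m^c$ for all $m\ge2$, then $(\ast)$ holds with $b=Cc$.
\end{introthm}

The bounds in (a) and (b) correspond to the extreme values $\mu=1$ and $\mu=n$. By \cite[Theorem A]{KV}, condition $(\ast)$ also characterises the PFR groups among the finitely presented ones. As another application, a finitely generated split extension of a prosoluble group by a UBERG group has UBERG (Corollary~\ref{cor:split}). In contrast to \cite[Theorem C]{CKV}, the kernel is not required to have UBERG.

Theorem~\ref{thm:A} comes from a criterion for arbitrary profinite groups. An almost simple quotient with socle $S$ and lifting index $\mu$ has \emph{weight} $\lp(S)^\mu$. We define a similar weight for projective representations \emph{of symplectic type}, which are those arising from normalisers of extraspecial groups. Quotients are always counted by their kernels.

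\begin{introthm}\label{thm:B}
A profinite group $G$ has UBERG if and only if there is a constant $c$ such that the following hold for all $s\ge1$, all $m\ge2$ and all open subgroups $H$ of index $s$.
\begin{enumerate}
\item[\textup{(B1)}] $G$ has at most $2^{cs}$ open subgroups of index $s$.
\item[\textup{(B2)}] $|H^1(H,F^\times)|\le|F|^{cs}$ for every finite field $F$ on which $H$ acts by automorphisms.
\item[\textup{(B3)}] $H$ has at most $m^{cs}$ almost simple quotients of weight at most $m$.
\item[\textup{(B4)}] At most $m^{cs}$ subgroups of $H$ are kernels of projective crossed representations of symplectic type and weight at most $m$.
\end{enumerate}
\end{introthm}

In particular, every UBERG group has at most exponential subgroup growth. This was proved for finitely generated groups in \cite[Corollary 5.5]{KV}. Condition (B4) is automatic for finitely generated groups, but in general it does not follow from the other three (Proposition~\ref{prop:symplectic-example}).

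Finally, the intermediate values of the lifting index do affect the answer. Taking $t_i$ close to $n_i^\theta$ below, for any $0<\theta<1$, gives a threshold strictly between those of (a) and (b).

\begin{introthm}\label{thm:C}
Let $t_1,n_1,t_2,n_2,\dots$ be distinct integers with $5\le t_i<n_i$, and let $k_i\ge1$ be integers. Put
\[
G=\prod_{i\ge1}\bigl(\Sp_{2t_i}(3)\times\Sp_{2n_i}(3)^{k_i}\bigr)\big/\langle(-1,-1,\dots,-1)\rangle .
\]
Every chief factor of $G$ isomorphic to $\PSp_{2n_i}(3)$ has lifting index $2t_i$. The group $G$ has UBERG if and only if there is a constant $b$ such that $k_i\le3^{bn_it_i}$ for all $i$.
\end{introthm}

Several ingredients come from earlier work. The reduction to primitive modules and their tensor factors is the strategy of \cite{JP} and \cite[Section 2]{CKV}. The least dimension of a representation with a given cocycle, and the device of cancelling that cocycle by a tensor product, are used in \cite[Section 4]{CKV} to study split extensions. The groups in Theorem~\ref{thm:C} are a variation on those of \cite[Theorem B]{CKV}. The earlier proofs enumerate the possible images of a representation by means of \cite[Proposition 6.1]{JP}, which requires a bound on the number of generators. We count kernels instead, using a theorem of Liebeck and Pyber. Like the earlier results, ours depend on the classification of finite simple groups.

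\subsection*{Organisation of the article}
Section~\ref{sec:prelim} collects the facts about finite groups that we quote. Section~\ref{sec:index} introduces lifting indices and weights. We prove Theorem~\ref{thm:B} in Section~\ref{sec:general} and deduce Theorem~\ref{thm:A} in Section~\ref{sec:fg}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:C} and the example concerning (B4).

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
Subgroups are closed, homomorphisms are continuous and modules are finite. We write $C_H(V)$ for the kernel of the action of $H$ on $V$. A chief factor of a profinite group is a chief factor of one of its finite quotients. Logarithms are to base $2$, and the constants implied by $O(\cdot)$ are absolute. We always assume $m\ge2$ and $b,c,d\ge1$. Our definition of UBERG agrees with the one that counts representations over all finite fields; see \cite[Lemma 6.8]{KV} and \cite[Section 4]{CKV}.

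A finite group $L$ is \emph{monolithic} if its socle $K$ is a minimal normal subgroup. Its \emph{crown-based power} of size $k$ is
\[
L_k=\{(x_1,\dots,x_k)\in L^k: x_1K=\dots=x_kK\}.
\]
When $K$ is non-abelian, the minimal normal subgroups of $L_k$ are the $k$ coordinate copies of $K$.

\subsection{Linear groups}

\begin{thm}[Liebeck--Pyber \cite{LP}]\label{thm:LP}
A completely reducible subgroup $T$ of $\GL(V)$, where $V$ is a finite vector space, has at most $|V|^{10}$ conjugacy classes.
\end{thm}

Consequently $|T/T'|\le|V|^{10}$, and $T$ has at most $|V|^{10}$ simple modules in each characteristic.

\begin{thm}[Aschbacher--Guralnick {\cite[Theorem A]{AG}}]\label{thm:AG}
If $V$ is a faithful simple module for a finite group $T$, then $|H^1(T,V)|<|V|$.
\end{thm}

\subsection{Simple groups}
Let $S$ be a non-abelian finite simple group. Let $l(S)$ be the least index of a proper subgroup. Following \cite{CKV}, let $\lp(S)$ be the least order of a finite vector space carrying a non-trivial irreducible projective representation of $S$, and put $\lp(S^r)=\lp(S)^r$. The action on the points of a projective space and the permutation module over $\F_2$ show that
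\[
l(S)<\lp(S)\le2^{l(S)}.
\]

We call $S$ \emph{large classical} if it is $\PSL_n(q)$, $\PSU_n(q)$, $\PSp_n(q)$ or $\mathrm{P}\Omega^\epsilon_n(q)$ with $n\ge9$, where $q$ is odd for the orthogonal groups of odd dimension. Its natural module is $F^n$, with $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. The corresponding quasisimple matrix group spans $M_n(F)$ over the prime field. The normaliser of $S$ in $\PGamL_n(F)$ is identified with a subgroup $\Aut^0(S)$ of $\Aut(S)$. This is all of $\Aut(S)$, except that for $\PSL_n(q)$ it has index two and the other coset contains the inverse-transpose map. See \cite[Theorem 2.1.4 and Section 2.10]{KL}.

\begin{lem}\label{lem:simple}
Let $S$ be a non-abelian finite simple group.
\begin{enumerate}[(i)]
\item Both $S$ and its Schur multiplier are $2$-generated. The group $\Out(S)$ has order at most $\lp(S)^{O(1)}$ and a subnormal series with at most five factors, all cyclic. There are at most $m^{O(1)}$ groups $S$ with $\lp(S)\le m$.
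\item If $S$ is not large classical, then $\Aut(S)$ has a faithful module of order at most $\lp(S)^{O(1)}$.
\item If $S$ is large classical, then $|F|^{n^2}\le2^{O(l(S))}$.
\item There is an absolute constant $0<\varepsilon<1$ with the following property. Let $S$ be large classical, and let $W$ be a non-trivial absolutely irreducible module for its universal cover over a finite field $E$. Then either $|W|\ge|F|^{\varepsilon n^2}$, or $E\supseteq F$ and $W$ is a twist of $E\otimes_FF^n$ by an automorphism of $S$. In particular, $|F|^{\varepsilon n}\le\lp(S)\le|F|^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $2$-generation see \cite[Theorem B]{AG}. The rest of (i), and (iii), can be read from \cite[Sections 5.1--5.3]{KL}. The relevant bounds are $q\le l(S)^{O(1)}$ for groups of Lie type over $\F_q$, and $l(S)\ge q^{n/2}$ for large classical groups.

In (ii) we may ignore finitely many groups. For the alternating group of degree $n\ge9$ we have $\lp(S)\ge2^{n-2}$ by \cite[Proposition 5.3.7]{KL}, and we use the permutation module $\F_2^n$. The remaining groups have Lie type and bounded rank. The inner, diagonal and field automorphisms generate a subgroup of index at most $6$ in $\Aut(S)$. This subgroup acts faithfully and semilinearly on a Lie algebra of order $q^{O(1)}$, and we induce this module to $\Aut(S)$.

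Since $|W|>l(S)\ge q$, it suffices to prove (iv) for large $n$. Let $q=p^e$. If $E$ has characteristic different from $p$, the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} give $\dim W\ge q^{n/4}$, which is more than enough.

Otherwise let $\F_{p^f}\subseteq E$ be the smallest field over which $W$ can be realised. By \cite[Proposition 5.4.6]{KL}, we have $\dim W=(\dim M)^j$ for some non-trivial irreducible module $M$ in characteristic $p$ and some integer $j\ge e/f$. Here $\dim M\ge n$ by \cite[Proposition 5.4.13]{KL}. If $j\ge2$, then
\[
f\dim W\ge fn^j\ge fjn^2/2\ge en^2/2,
\]
so $|W|\ge q^{n^2/2}$. If $j=1$, then $|E|\ge q$. By \cite[Proposition 5.4.11]{KL}, either $\dim W\ge n^2/4$, or $W$ becomes a twist of the natural module over the algebraic closure. In the last case $E$ contains the field of traces $F$, and the isomorphism descends to $E$.

The final assertion follows by viewing an irreducible module over its endomorphism field.
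\end{proof}

\begin{lem}\label{lem:H2}
Suppose that the finite group $P$ has a subnormal series with $\lambda$ factors, each cyclic or simple. Then $|H^2(P,M)|\le|M|^{2\lambda^2}$ for every $P$-module $M$ that is cyclic as a group.
\end{lem}

\begin{proof}
We use induction on $\lambda$. Let $Q=P/N$ be the top factor. The Lyndon--Hochschild--Serre spectral sequence gives
\[
|H^2(P,M)|\le|H^2(N,M)|\cdot|H^1(Q,H^1(N,M))|\cdot|H^2(Q,M^N)|.
\]
The groups $N$ and $Q$ are generated by $2(\lambda-1)$ and $2$ elements, so the middle term is at most $|M|^{4(\lambda-1)}$. The last term is at most $|M|^2$. This is clear for cyclic $Q$. A non-abelian simple $Q$ acts trivially on $M^N$, and its multiplier is $2$-generated. Finally, $2(\lambda-1)^2+4(\lambda-1)+2=2\lambda^2$.
\end{proof}

\section{Lifting indices and weights}\label{sec:index}

\subsection{Projective crossed representations}
Let $H$ be a profinite group, and let $W\ne0$ be a finite-dimensional space over a finite field $F$. A \emph{projective crossed representation} of $H$ on $W$ is a homomorphism
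\[
\rho\colon H\to\PGamL(W)=\mathrm{\Gamma L}(W)/F^\times .
\]
By the Skolem--Noether theorem, this is the same as an action of $H$ on the ring $\End_F(W)$. It determines an action $\gamma\colon H\to\Aut(F)$. Pulling back the extension $\mathrm{\Gamma L}(W)$ gives a class $\alpha\in H^2(H,F^\times)$, which is trivial exactly when $\rho$ lifts to a semilinear action on $W$. For a fixed $\gamma$, taking duals inverts the class and taking tensor products multiplies the classes \cite[Section 1]{CKV}.

\begin{define}
The \emph{lifting index} $\mu(\rho)$ is the least dimension of a projective crossed representation of $H$ over $F$ with action $\gamma$ and class $\alpha$. The \emph{weight} of $\rho$ is $w(\rho)=|W|^{\mu(\rho)}$.
\end{define}

Clearly $\mu(\rho)\le\dim W$, and $\rho$ has the same lifting index as its dual.

\begin{lem}\label{lem:index}
Let $\rho$ be as above.
\begin{enumerate}[(i)]
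\item There is an $H$-module $V$ of order $w(\rho)$ with $C_H(V)\le\ker\rho$.
\item If $U\le H$ is open, then $\mu(\rho)\le|H:U|\,\mu(\rho|_U)$.
\item Suppose that $\gamma$ extends to an action on a finite extension $E$ of $F$, and let $\rho_E$ be the resulting representation on $E\otimes_FW$. Then $\mu(\rho)\le[E:F]\,\mu(\rho_E)$.
\item Suppose that $H$ acts semilinearly on an $F$-space $V$ of dimension $n$, and that $\rho$ is the conjugation action on an invariant unital subalgebra $B\cong M_k(F)$ of $\End_F(V)$. Then $w(\rho)\le|F|^{\min(k^2,n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $W'$ have class $\alpha^{-1}$ and dimension $\mu(\rho)$. Then $V=W\otimes_FW'$ has trivial class, so it can be made into an $H$-module. An element acting trivially on $V$ fixes $F$ and acts by a scalar on each tensor factor.

(ii) Let $\tilde H$ be the extension of $H$ by $F^\times$ with class $\alpha$. The representations with class $\alpha$ correspond to the semilinear actions of $\tilde H$ in which $F^\times$ acts by scalar multiplication. Induction from the preimage of $U$ preserves this property and multiplies the dimension by $|H:U|$.

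(iii) The class of $\rho_E$ is represented by a cocycle for $\alpha$, with values in $F^\times$. Restrict scalars from $E$ to $F$ in a smallest representation with this cocycle.

(iv) Write $V=W\otimes_FW'$, where $B=\End_F(W)$ and the centraliser of $B$ is $\End_F(W')$. Both algebras are invariant, and the tensor product of the two resulting representations lifts to the given action on $V$. Thus $W'$ has class $\alpha^{-1}$, and $\mu(\rho)\le\min(k,n/k)$.
\end{proof}

\subsection{Almost simple quotients and chief factors}
Let $\varphi\colon H\to\Aut(S)$ be a homomorphism whose image contains the non-abelian simple group $S$. If $S$ is large classical, put $H^0=\varphi^{-1}(\Aut^0(S))$. The restriction of $\varphi$ to $H^0$ is a projective crossed representation on the natural module.

\begin{define}
If $S$ is large classical, let $\mu(\varphi)$ be the lifting index of $\varphi|_{H^0}$. Otherwise let $\mu(\varphi)=1$. The \emph{weight} of $\varphi$, or of the quotient $H/\ker\varphi$, is $w(\varphi)=\lp(S)^{\mu(\varphi)}$.

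If $A$ is a non-abelian chief factor of $G$, its \emph{lifting index} is $\mu_G(A)=\mu(\psi)$, where $\psi\colon N_G(S)\to\Aut(S)$ is the action on a simple direct factor $S$ of $A$.
\end{define}

Conjugating $\varphi$ by an element of $\Aut(S)$ replaces $\varphi|_{H^0}$ by a semilinear conjugate of itself or of its dual. Hence $\mu(\varphi)$ depends only on $\ker\varphi$. The simple factors of $A$ are conjugate in $G$, so $\mu_G(A)$ is well defined too.

If $U\le H$ is open and $\varphi(U)\supseteq S$, then $|H^0:U^0|\le|H:U|$, and Lemma~\ref{lem:index}(ii) gives
\begin{equation}\label{eq:restrict}
\mu(\varphi)\le|H:U|\,\mu(\varphi|_U).
\end{equation}
Since $\mu(\varphi)\le n$ in the large classical case, Lemma~\ref{lem:simple}(iii) shows that we always have
\begin{equation}\label{eq:perm}
w(\varphi)\le2^{O(l(S))}.
\end{equation}

\subsection{Representations of simple and symplectic type}

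\begin{define}
Let $\rho\colon H\to\PGamL(W)$. Suppose that $\rho(H)$ has a minimal normal subgroup $A\le\PGL(W)$ whose preimage $X$ in $\GL(W)$ spans the algebra of all linear endomorphisms of $W$. We say that $\rho$ is \emph{of symplectic type} if $A$ is abelian, and \emph{of simple type} if $A$ is non-abelian simple.
\end{define}

\begin{lem}\label{lem:symplectic}
If $\rho$ is of symplectic type over $F$, then $|A|=(\dim W)^2$, this number is prime to $|F|$, and $A$ is its own centraliser in $\PGL(W)$.
\end{lem}

\begin{proof}
Commutators in $X$ define a pairing $A\times A\to F^\times$. It is non-degenerate, because $X$ spans $\End_F(W)$. Hence $|A|$ is prime to $|F|$. Representatives of distinct elements of $A$ are eigenvectors for distinct characters under conjugation by $X$, so they form a basis of $\End_F(W)$. An element of $\PGL(W)$ centralising $A$ acts on $X$ through a character $A\to F^\times$. Some element of $A$ induces the same character, and the two elements are equal because $X$ spans.
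\end{proof}

\begin{lem}\label{lem:simple-type}
Let $\rho$ be of simple type over a field $E$, with $A=S$ and action $\gamma$ on $E$. Let $\varphi\colon H\to\Aut(S)$ be the conjugation action. Then $S$ has trivial centraliser in $\PGL(W)$, so that $\ker\rho=\ker\gamma\cap\ker\varphi$. Moreover,
\[
w(\varphi)\le w(\rho)^{O(1)}.
\]
\end{lem}

\begin{proof}
The derived group $X'$ is quasisimple and spans $\End_E(W)$ over $E$. An element of $\PGL(W)$ centralising $S$ centralises the perfect group $X'$, so it is trivial.

We have $\lp(S)\le|W|$, which settles the case where $S$ is not large classical. Let $S$ be large classical, with natural module $F^n$. If $|W|\ge|F|^{\varepsilon n^2}$, then $w(\varphi)\le|F|^{n^2}\le w(\rho)^{1/\varepsilon}$.

By Lemma~\ref{lem:simple}(iv) we may now assume that $W=E\otimes_FF^n$, with $X'$ acting naturally. The span of $X'$ over the prime field is $M_n(F)$, and it is $H$-invariant. The action of $H$ on it is a homomorphism $\rho_0\colon H\to\PGamL_n(F)$ whose image normalises $S$ and which induces $\varphi$ on $S$. Therefore $H^0=H$ and $\rho_0=\varphi$. As $\End_E(W)=E\otimes_FM_n(F)$, we have $\rho=(\rho_0)_E$. Lemma~\ref{lem:index}(iii) now gives
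\[
w(\varphi)\le|F|^{n\mu(\rho_0)}\le|F|^{n[E:F]\mu(\rho)}=w(\rho).\qedhere
\]
\end{proof}

\section{A criterion for arbitrary profinite groups}\label{sec:general}

In this section we prove Theorem~\ref{thm:B}, keeping track of the constants. The two directions are Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}.

\subsection{Counting subgroups}

\begin{lem}\label{lem:corefree}
Suppose that the finite group $L$ has a core-free maximal subgroup of index $n$. Then $L$ has a faithful simple module of order at most $3^n$, and at most $3^{12n}$ core-free maximal subgroups of index $n$.
\end{lem}

\begin{proof}
As $L$ is a primitive permutation group, $O_p(L)\ne1$ for at most one prime $p$. Fix $p\in\{2,3\}$ with $O_p(L)=1$, and let $M$ be a core-free maximal subgroup of index $n$. Let $Q$ be a smallest quotient of $\F_p[L/M]$ on which $L$ acts non-trivially, and let $v\in Q$ be the image of the coset $M$. Since $v$ generates $Q$, its stabiliser is proper, and so it equals $M$. Thus $Q$ is faithful.

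Let $V$ be a simple submodule of $Q$. By minimality $L$ acts trivially on $Q/V$. Hence $C_L(V)$ is a normal $p$-subgroup, and $V$ is faithful. The map $x\mapsto xv-v$ is a derivation $L\to V$ that vanishes precisely on $M$. So $M$ is determined by $V$ and this derivation. Theorem~\ref{thm:LP} leaves at most $3^{10n}$ choices for $V$, and Theorem~\ref{thm:AG} leaves at most $|V|^2\le3^{2n}$ choices for the derivation.
\end{proof}

\begin{lem}\label{lem:chains}
Suppose that, for all $n$, every open subgroup $H$ of $G$ has at most $2^{c|G:H|n}$ open maximal subgroups of index $n$. Then $G$ has at most $2^{3cs}$ open subgroups of index $s$.
\end{lem}

\begin{proof}
A subgroup of index $s$ is the last term of a chain $G=H_0>\dots>H_j$ in which each term is maximal in the preceding one. Put $s_i=|G:H_i|$. There are at most $2^s$ choices for the set of these indices, and $s_1+\dots+s_j\le2s$. Given $H_{i-1}$, there are at most $2^{cs_i}$ choices for $H_i$.
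\end{proof}

\subsection{The conditions are necessary}

\begin{thm}\label{thm:necessary}
If $R_G(m)\le m^c$ for all $m$, then \textup{(B1)--(B4)} hold with a constant $O(c)$.
\end{thm}

\begin{proof}
Let $H$ be open of index $s$. A simple $H$-module $W$ embeds in any simple quotient of $\Ind_H^GW$. A module of order at most $m^s$ has at most $s\log m$ composition factors, so
\begin{equation}\label{eq:open}
R_H(m)\le R_G(m^s)\,s\log m\le m^{2cs}.
\end{equation}
It follows that $H$ has at most $m^{O(cs)}$ semisimple modules of prime power order at most $m$. Indeed, there are at most $m$ choices for the characteristic $p$, and at most $m$ for the sequence $(d_i)$ of dimensions of the simple summands. There are then at most $\prod_iR_H(p^{d_i})\le m^{2cs}$ choices for the summands.

For a module $V$ in characteristic $p$, let $\bar V$ be the direct sum of its composition factors. Recall that $C_H(\bar V)/C_H(V)$ is a $p$-group.

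\smallskip
(B1) By Lemma~\ref{lem:corefree} and \eqref{eq:open}, the group $H$ has at most $3^{2csn+12n}$ maximal subgroups of index $n$. Apply Lemma~\ref{lem:chains}.

\smallskip
(B2) The elements of $H^1(H,F^\times)$ correspond to the isomorphism classes of one-dimensional $F$-spaces with a semilinear action of $H$ inducing the given action on $F$. Such a space contains a simple $\F_pH$-module $V$ and is a quotient of $F\otimes_{\F_p}V$. This has dimension at most $\log|F|$ over $F$, so it has at most $\log|F|$ one-dimensional quotients up to isomorphism. Hence $|H^1(H,F^\times)|\le R_H(|F|)\log|F|$.

\smallskip
(B3) Let $\varphi\colon H\to\Aut(S)$ have weight at most $m$. There is an $H$-module $V$ of order at most $m^{O(1)}$ with $C_H(V)\le\ker\varphi$. If $S$ is not large classical, this is Lemma~\ref{lem:simple}(ii). Otherwise we induce from $H^0$ the module given by Lemma~\ref{lem:index}(i). The result has order at most $|F|^{2n\mu(\varphi)}\le m^{2/\varepsilon}$.

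An almost simple group has no non-trivial normal $p$-subgroup, so $C_H(\bar V)\le\ker\varphi$. Thus $\ker\varphi$ is the centraliser of a chief factor of $H/C_H(\bar V)$. There are at most $m^{O(cs)}$ choices for $\bar V$, and a chief series of $H/C_H(\bar V)$ has at most $(\log|V|)^2$ factors.

\smallskip
(B4) Let $\rho$ be of symplectic type and weight at most $m$, in characteristic $p$. Let $A$ and $\gamma$ be as in Section~\ref{sec:index}, and let $V$ be given by Lemma~\ref{lem:index}(i). Put $H_0=\ker\gamma$ and $N=C_{H_0}(\bar V)$. As $|H:H_0|\le\log m$, condition (B1) shows that there are at most $m^{O(cs)}$ choices for the pair $(H_0,\bar V)$. We fix this pair.

The group $\rho(N)$ is a normal $p$-subgroup of $\rho(H)$ inside $\PGL(W)$. It centralises the normal $p'$-subgroup $A$, so it is trivial by Lemma~\ref{lem:symplectic}. Hence $A$ is $H$-isomorphic to one of the at most $m^{O(1)}$ factors in a fixed chief series of $H/N$. Fix this factor too, and put $D=C_{H_0}(A)$.

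By Lemma~\ref{lem:symplectic}, $\rho(D)=A$. So $\ker\rho/N$ is the kernel of an $H$-equivariant homomorphism $D/N\to A$. By Clifford's theorem $D/N$ acts faithfully and completely reducibly on $\bar V$, so its abelianisation $M$ has order at most $m^{10}$. As $A$ is a simple module, $|\Hom_H(M,A)|\le|M|$. This leaves at most $m^{10}$ choices for $\ker\rho$.
\end{proof}

\subsection{Primitive modules}
A simple module is \emph{primitive} if it is not induced from a proper open subgroup. The essential point of the next proposition is that the product of the weights is polynomial in the order of the module.

\begin{prop}\label{prop:primitive}
Let $W$ be a primitive $H$-module in characteristic $p$. Let $F$ be maximal among the subfields of $\End_{\F_p}(W)$ normalised by $H$, let $\gamma$ be the action on $F$, and put $n=\dim_FW$. Let $N$ be the kernel of $H\to\PGamL(W)$.

There are open subgroups $U_1,\dots,U_t$ of $H$, with $t\ge0$, and projective crossed representations $\rho_i$ of $U_i$ over $F$ with action $\gamma|_{U_i}$, each of simple or symplectic type, for which the following hold. Write $r_i=|H:U_i|$, $n_i=\dim\rho_i$ and $m_i=|F|^{\min(n_i^2,n)}$.
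\begin{enumerate}[(i)]
\item $n_i\ge2$ and $\prod_in_i^{r_i}\le n$.
\item $w(\rho_i)\le m_i$ and $\prod_im_i^{r_i}\le|W|^3$.
\item $N=\ker\gamma\cap\bigcap_i\core_H(\ker\rho_i)$.
\item $H/N$ has a subnormal series with $O(\log^2(2n))$ factors, each cyclic or simple.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P=H/N$ and $P_0=P\cap\PGL(W)$. For $A\le P_0$, let $B(A)\subseteq\End_F(W)$ be the span of the preimage of $A$ in $\GL(W)$.

Suppose that $A\trianglelefteq P$. Then $B(A)$ is $H$-invariant. If $J$ is its radical, then $JW$ is a proper submodule, so $J=0$. The primitive central idempotents of $B(A)$ give a decomposition of $W$ that is permuted by $H$, so there is only one of them. The centre of $B(A)$ is therefore an invariant field containing $F$, and it equals $F$. Thus $B(A)$ is a full matrix algebra over $F$. It is non-commutative if $A\ne1$.

Suppose further that $A=S_1\times\dots\times S_r$ with the $S_j$ non-abelian simple. As the $S_j$ are perfect, their preimages commute. The radical of $B(S_j)$ then generates a nilpotent ideal of $B(A)$, and the centre of $B(S_j)$ is central in $B(A)$. So each $B(S_j)$ is also a full matrix algebra over $F$.

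Choose a maximal family $A_1,\dots,A_t$ of minimal normal subgroups of $P$, contained in $P_0$, whose algebras commute pairwise. By a \emph{piece} we mean an abelian $A_i$ or a simple direct factor of a non-abelian $A_i$. For each $i$ choose one piece in $A_i$. Let $U_i$ be its normaliser in $H$, and let $\rho_i$ be the action of $U_i$ on its algebra. The piece acts faithfully on this algebra, so $\rho_i$ is of symplectic or simple type. There are $r_i$ pieces in $A_i$.

(i) The algebras of the pieces are central simple and commute. They therefore generate their tensor product inside $\End_F(W)$.

(ii) The first assertion is Lemma~\ref{lem:index}(iv). List the numbers $n_i$, each repeated $r_i$ times, as $e_1\ge e_2\ge\cdots$. For $j\ge2$ we have $2^{j-2}e_j^2\le e_1\cdots e_j\le n$. Hence
\[
\sum_j\min(e_j^2,n)\le n+\sum_{j\ge2}2^{2-j}n\le3n .
\]

(iii) The right-hand side is the kernel of the action on $F$ and on all the $B(A_i)$. It contains $N$, and its image in $P$ is a normal subgroup contained in $P_0$. If this image were non-trivial, it would contain a minimal normal subgroup $A$ of $P$ whose algebra commutes with every $B(A_i)$. Since $B(A)$ is non-commutative, $A$ is not among the $A_i$. This contradicts the maximality of the family.

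(iv) The quotient $P/P_0$ is cyclic. Let $P_1$ consist of the elements of $P_0$ that normalise every piece and centralise the abelian ones. There are at most $\log n$ pieces, and an abelian $A_i$ has order $n_i^2$. Therefore $\log|P_0:P_1|=O(\log^2(2n))$.

By (iii) and Lemmas~\ref{lem:symplectic} and~\ref{lem:simple-type}, the group $P_1$ embeds in $\prod\Aut(S)\times\prod A_i$, where the products run over the simple and the abelian pieces respectively. Its image contains $\prod S\times\prod A_i$, and the quotient embeds in $\prod\Out(S)$. By Lemma~\ref{lem:simple}(i), $P_1$ has a series with $O(\log(2n))$ cyclic or simple factors.
\end{proof}

\subsection{The conditions are sufficient}

\begin{thm}\label{thm:sufficient}
If $G$ satisfies \textup{(B1)--(B4)} with constant $c$, then $R_G(m)\le m^{O(c)}$ for all $m$.
\end{thm}

\begin{proof}
Let $H$ be open of index $s$. We claim that there are at most $m^{O(cs)}$ subgroups $C_H(W)$ with $W$ a primitive $H$-module of order at most $m$. We choose the data of Proposition~\ref{prop:primitive} in turn.

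There are at most $m^2$ choices for $|F|$ and $n$. By part (i), there are at most $2^{O(n)}\le m^{O(1)}$ choices for the sequence of pairs $(n_i,r_i)$. The subgroup $\ker\gamma$ has index at most $s\log m$ in $G$, and it determines $\gamma$ up to at most $\log m$ choices. So (B1) leaves at most $m^{O(cs)}$ choices for $\gamma$. Also by (B1), the number of choices for the $U_i$ is at most $\prod_i2^{csr_i}\le n^{cs}$.

If $\rho_i$ is of symplectic type, (B4) applied to $U_i$ leaves at most $m_i^{csr_i}$ choices for its kernel. If $\rho_i$ is of simple type, Lemma~\ref{lem:simple-type} and (B3) leave at most $m_i^{O(csr_i)}$ choices. By part (ii), the number of choices for all these kernels together is at most $m^{O(cs)}$. They determine $N$, by part (iii).

The group $N$ acts on $W$ through an $H$-equivariant homomorphism $N\to F^\times$ with kernel $C_H(W)$. Consider the exact sequence
\[
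H^1(H,F^\times)\longrightarrow\Hom_H(N,F^\times)\longrightarrow H^2(H/N,F^\times).
\]
The left-hand term has order at most $|F|^{cs}$ by (B2). By part (iv) and Lemma~\ref{lem:H2}, the right-hand term has order at most $|F|^{O(\log^4(2n))}\le|F|^{O(n)}\le m^{O(1)}$. This proves the claim.

Now let $V$ be a simple $G$-module of order at most $m$. Write $V=\Ind_H^GW$ with $W$ primitive, and put $s=|G:H|$. Then $s\le\log m$ and $|W|\le m^{1/s}$. By (B1) there are at most $m^{O(c)}$ choices for $H$. By the claim there are then at most $(m^{1/s})^{O(cs)}=m^{O(c)}$ choices for $C_H(W)$, and this subgroup determines $C_G(V)=\core_G(C_H(W))$. Given the kernel, there are at most $m$ choices for the characteristic and, by Theorem~\ref{thm:LP}, at most $m^{10}$ choices for $V$.
\end{proof}

\section{Finitely generated groups}\label{sec:fg}

We deduce Theorem~\ref{thm:A} by checking (B1)--(B4). In the next three lemmas $G$ is $d$-generated and $H$ is an open subgroup of index $s$. By Schreier's formula, $H$ is generated by $ds$ elements.

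\begin{lem}\label{lem:B24}
Conditions \textup{(B2)} and \textup{(B4)} hold with a constant $O(d)$.
\end{lem}

\begin{proof}
A derivation is determined by its values on generators, which gives (B2).

Let $\rho$ be of symplectic type on $W=F^n$, with weight at most $m$. Then $|F|^n\le m$. By Lemma~\ref{lem:symplectic}, $n=\ell^a$ for a prime $\ell$, and $A$ is elementary abelian of rank $2a$. Lift a basis of $A$ to $X$. The $\ell$-th powers and the commutators of these lifts are at most $4a^2$ scalars. They determine the multiplication of a basis of $\End_F(W)$ consisting of elements of $X$. By the Skolem--Noether theorem, they determine $A$ up to conjugacy. So there are at most $m^2|F|^{4a^2}\le m^{O(1)}$ choices for $F$, $n$ and the conjugacy class of $A$.

By Lemma~\ref{lem:symplectic} again, the normaliser of $A$ in $\PGamL(W)$ has order at most
\[
|\Aut(F)|\,|\Aut(A)|\,|A|\le n^{4a+2}\log m\le m^{O(1)}.
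\]
There are at most $m^{O(ds)}$ homomorphisms from $H$ to this normaliser.
\end{proof}

\begin{lem}\label{lem:B3}
If $G$ satisfies $(\ast)$, then \textup{(B3)} holds with a constant $O(b+d)$.
\end{lem}

\begin{proof}
Let $\varphi\colon H\to\Aut(S)$ have weight at most $m$, and put $Y=\core_G(H)$. The kernels containing $Y$ are centralisers of chief factors of $H/Y$, so there are at most $\log(s!)\le2^{O(s)}$ of them. We may therefore assume that $\varphi(Y)\supseteq S$.

Choose an open normal subgroup $Z$ of $G$ inside $Y\cap\ker\varphi$. Take a $G$-chief series of $Y/Z$ and refine it to an $H$-chief series. Since $H$ contains $Y$, a non-abelian $G$-chief factor is refined into the products of the $H$-orbits on its simple factors. By the Jordan--H\"older theorem, $S$ is $H$-isomorphic to an $H$-invariant simple factor of some chief factor $A$ of $G$. Let $U\ge H$ be the normaliser of this simple factor, let $r=|G:U|$, and let $\psi\colon U\to\Aut(S)$ be the action on it. Then $A\cong S^r$ and $\varphi=\psi|_H$. By \eqref{eq:restrict},
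\begin{equation}\label{eq:weightA}
\lp(A)^{\mu_G(A)}\le\lp(S)^{r|U:H|\mu(\varphi)}\le m^s .
\end{equation}

The group $U$ is generated by $H$ and at most $\log s$ coset representatives, so there are at most $s^{\log s}\le2^{O(s)}$ choices for it. By Lemma~\ref{lem:simple}(i), there are at most $m^{O(1)}$ choices for $S$, and at most $|\Out(S)|^{dr}\le m^{O(ds)}$ choices for the induced map $\bar\psi\colon U\to\Out(S)$. Fix $U$, $S$ and $\bar\psi$. The centraliser $C_G(A)$ determines $A$ as a $G$-group, and so leaves at most $r$ possibilities for $\ker\psi$. It remains to bound the number of these centralisers.

Suppose that $A_1,\dots,A_k$ arise in this way and have distinct centralisers $N_1,\dots,N_k$. Use one transversal of $U$ in $G$ to identify every $A_i$ with $K=S^r$. The action on $A_i$ becomes a homomorphism
\[
\Psi_i\colon G\to\Aut(S)\wr\Sym(r)
\]
with kernel $N_i$, whose image contains $K$. Its composite with the projection to $\Out(S)\wr\Sym(r)$ depends only on $U$ and $\bar\psi$. So all the $\Psi_i$ have the same image $L$, which is monolithic with socle $K$, and together they define a homomorphism $G\to L_k$.

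This homomorphism is onto. To see this, let $M$ be the common preimage of $K$, and suppose inductively that $M/(N_1\cap\dots\cap N_{j-1})\cong K^{j-1}$. The only maximal $G$-invariant proper subgroups of this quotient are the images of $N_1,\dots,N_{j-1}$. Hence $N_j$ does not contain the intersection, and $M/(N_1\cap\dots\cap N_j)\cong K^j$.

The minimal normal subgroups of $L_k$ are $G$-isomorphic to the $A_i$. By $(\ast)$ and \eqref{eq:weightA}, we conclude that $k\le m^{bs}$.
\end{proof}

\begin{lem}\label{lem:B1}
If $G$ satisfies \textup{(B3)} with constant $c$, then it satisfies \textup{(B1)} with a constant $O(c+d)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:chains}, it suffices to bound the number of maximal subgroups $M$ of index $n$ in $H$ by $2^{O((c+d)sn)}$. Put $L=H/\core_H(M)$.

If $L$ has an abelian minimal normal subgroup, then $n=\ell^a$ is a prime power, and $M$ is the stabiliser of the origin under a homomorphism $H\to\AGL_a(\ell)$. This affine group has order at most $n^{1+\log n}\le2^{O(n)}$, so there are at most $2^{O(dsn)}$ such $M$.

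Otherwise $L$ has at most two minimal normal subgroups, and $\core_H(M)$ is the intersection of their centralisers in $H$. Let $S^r$ be one of them. By the O'Nan--Scott theorem \cite{LPS}, either $n\ge l(S)^r$, or $r\ge2$ and $n\ge|S|^{r/2}$. In both cases $r\le\log n$ and $r\,l(S)\le n$.

The centraliser of $S^r$ is $\core_H(\ker\varphi)$, where $\varphi\colon U\to\Aut(S)$ is the action of the normaliser of a simple factor. Here $|H:U|=r$, so there are at most $(r!)^{ds}\le2^{O(dsn)}$ choices for $U$. By \eqref{eq:perm} we have $w(\varphi)\le2^{O(n/r)}$. As $U$ has index $sr$ in $G$, condition (B3) leaves at most $2^{O(csn)}$ choices for $\ker\varphi$. This bounds the number of cores, and Lemma~\ref{lem:corefree} bounds the number of subgroups $M$ with a given core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $G$ is $d$-generated and satisfies $(\ast)$. By Lemmas~\ref{lem:B24}, \ref{lem:B3} and~\ref{lem:B1}, conditions (B1)--(B4) hold with a constant $O(b+d)$. Theorem~\ref{thm:sufficient} gives $R_G(m)\le m^{O(b+d)}$.

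Conversely, let $G$ be any profinite group with $R_G(m)\le m^c$, and let $G\to L_k$ be as in $(\ast)$. Write $K=S^r$ and fix a simple factor $S$ of $K$. Its $k$ coordinate copies in $L_k$ have the same normaliser $U$ in $G$, and $|G:U|=r$. The actions of $U$ on these copies have distinct kernels and weight at most $\lp(S)^\mu$. By Theorem~\ref{thm:necessary}, condition (B3) holds with a constant $O(c)$. Hence
\[
k\le\lp(S)^{O(c\mu r)}=\lp(K)^{O(c\mu)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:split}
Let $G=N\rtimes Q$ be a finitely generated profinite group with $N$ prosoluble. Then $G$ has UBERG if and only if $Q$ does.
\end{cor}

\begin{proof}
UBERG passes to quotients. Suppose that $Q$ has UBERG, so that it satisfies $(\ast)$. Every epimorphism $G\to L_k$ as in $(\ast)$ factors through $Q$, since $L_k$ has trivial soluble radical. Let $A$ be a minimal normal subgroup of $L_k$. Restricting projective crossed representations to the complement $Q$ shows that $\mu_Q(A)\le\mu_G(A)$. Thus $G$ satisfies $(\ast)$ with the same constant.
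\end{proof}

The splitting is needed here, even for central $N$, by \cite[Theorem B]{CKV}.

\section{Examples}\label{sec:examples}

\subsection{Intermediate thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\tilde G_i=\Sp_{2t_i}(3)\times\Sp_{2n_i}(3)^{k_i}$ and $z_i=(-1,\dots,-1)$, and write $G_i=\tilde G_i/\langle z_i\rangle$. Let $\varphi$ be one of the $k_i$ projections $G\to\PSp_{2n_i}(3)$. Since $\F_3^\times=\{\pm1\}$, the class of $\varphi$ is that of the pull-back of the double cover $\Sp_{2n_i}(3)$. This pull-back is $\tilde G_i\times\prod_{j\ne i}G_j$, with kernel $\langle z_i\rangle$.

So $\mu(\varphi)$ is the least dimension of a representation of this group over $\F_3$ in which $z_i$ acts as $-1$. Such a representation is non-trivial on some symplectic factor of $\tilde G_i$. Its dimension is therefore at least $2t_i$, by \cite[Proposition 5.4.13]{KL}. The natural module of $\Sp_{2t_i}(3)$ attains this bound.

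The group $G$ is a perfect central extension of
\[
\bar G=\prod_i\PSp_{2t_i}(3)\times\PSp_{2n_i}(3)^{k_i}.
\]
The only quotients $L_k$ in $(\ast)$ with $k>1$ are the powers $\PSp_{2n_i}(3)^k$ with $k\le k_i$. By Lemma~\ref{lem:simple}(iv), condition $(\ast)$ is equivalent to a bound $k_i\le3^{bn_it_i}$. Theorem~\ref{thm:A} shows that this bound is necessary.

For sufficiency we need only check that the bound makes $G$ finitely generated. Appending $d-2$ arbitrary elements to a generating pair of a simple group $S$ gives $|S|^{d-2}$ generating tuples that are inequivalent under $\Aut(S)$. Hence $S^k$ is $d$-generated for $k\le|S|^{d-2}$, by \cite{Hall}. We have $k_i\le3^{bn_i^2}\le|\PSp_{2n_i}(3)|^b$, and the simple groups in different blocks are non-isomorphic. So $\bar G$ is generated by $\lceil b\rceil+2$ elements, and so is its Frattini extension $G$.
\end{proof}

\subsection{The symplectic condition}

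\begin{prop}\label{prop:symplectic-example}
There is a profinite group that satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B3)} but does not have UBERG.
\end{prop}

\begin{proof}
For $a\ge5$ put $k=a3^a$. Let $A=\F_3^{2a}$ carry a symplectic form $\langle\,,\rangle$, and let $T_a=\Sp(A)$. Let $Z$ be the space of quadratic forms on $\F_3^k$. For $v\in A^k$ and $x\in\F_3^k$ write $v_x=\sum_ix_iv_i$, and define $\beta(v,v')\in Z$ by $\beta(v,v')(x)=\langle v_x,v'_x\rangle$. The rule
\[
(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v'))
\]
makes $A^k\times Z$ a group $N_a$ of class two and exponent $3$. Its derived group is $Z$, so it is generated by $2ak$ elements. Let $T_a$ act diagonally on $A^k$ and trivially on $Z$. Put $G_a=N_a\rtimes T_a$ and $G=\prod_{a\ge5}G_a$.

For $x\ne0$, the map $(v,z)\mapsto(v_x,z(x))$ is a $T_a$-equivariant epimorphism from $N_a$ onto the extraspecial group $E$ of order $3^{1+2a}$ and exponent $3$. Its kernel determines $x$ up to sign. The group $E$ has a faithful absolutely irreducible representation of dimension $3^a$ over $\F_4$. This is $T_a$-invariant, and it extends to $E\rtimes T_a$ because $T_a$ is perfect with trivial multiplier. It remains irreducible over $\F_2$, since $Z(E)$ acts as $\F_4^\times$. Therefore
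\[
R_G(4^{3^a})\ge(3^{a3^a}-1)/2,
\]
and $G$ does not have UBERG.

Each $G_a$ is perfect. Its maximal subgroups contain $Z$, so they either contain $N_a$ or have index $3^{2a}$. By \cite[Theorem 5.2.2]{KL}, every proper subgroup of $G_a$ thus has index at least $(3^{2a}-1)/2$.

Fix $s$, and write the product of the $G_a$ with $3^{2a}\le2s+1$ as $N\rtimes T$. Let $G^+$ be the product of the other factors. Every open subgroup of index $s$ has the form $H=H_1\times G^+$ with $H_1\le N\rtimes T$. Moreover,
\[
D:=\dim N/N'=O(s^{1/2}\log^2(2s)),\qquad\log|T|=O(\log^3(2s)).
\]

A subgroup $N_1$ of index $3^j$ in $N$ is generated by $(j+1)D$ elements. Indeed, $N$ has a generating set of size $D$ with all but at most $j$ members in $N_1$. So $N'/N_1'$ has rank at most $jD$, and $|N_1/N_1'|\le3^{(j+1)D}$. By descending through maximal subgroups, we see that $N$ has at most $3^{j(j+1)D}$ subgroups of index $3^j$.

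Now $H_1\cap N$ has index $3^j\le s$ in $N$. The group $H_1$ is generated by $H_1\cap N$ and at most $\log|T|$ of its cosets, chosen from at most $s|T|$ cosets in $N\rtimes T$. Hence there are at most $2^{O(s)}$ choices for $H_1$, which is (B1). Also $H_1$ is generated by $O(s)$ elements. The perfect group $G^+$ acts trivially on any finite field $F$, and every derivation $H\to F^\times$ vanishes on it. This gives (B2).

Finally, an almost simple quotient of $H$ is a quotient of $H_1/(H_1\cap N)$ or of $G^+$. There are at most $\log|T|$ of the first kind. Those of the second kind are the groups $\PSp_{2a}(3)$, at most one for each $a$, and their weights exceed $a$. So (B3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem{CKV} G.~Corob Cook, S.~Kionke and M.~Vannacci, \emph{Counting irreducible modules for profinite groups}, Rev. Mat. Iberoam. \textbf{39} (2023), 1519--1566. Numbering follows arXiv:2110.06761.

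\bibitem{Weil} G.~Corob Cook, S.~Kionke and M.~Vannacci, \emph{Weil zeta functions of group representations over finite fields}, arXiv:2212.03748.

\bibitem{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{JP} A.~Jaikin-Zapirain and L.~Pyber, \emph{Random generation of finite and profinite groups and group enumeration}, Ann. of Math. (2) \textbf{173} (2011), 769--814.

\bibitem{KV} S.~Kionke and M.~Vannacci, \emph{Positively finitely related profinite groups}, Israel J. Math. \textbf{225} (2018), 743--770.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger and J.~Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 389--396.

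\bibitem{LP} M.~W. Liebeck and L.~Pyber, \emph{Upper bounds for the number of conjugacy classes of a finite group}, J. Algebra \textbf{198} (1997), 538--562.

\bibitem{MS} A.~Mann and A.~Shalev, \emph{Simple groups, maximal subgroups, and probabilistic aspects of profinite groups}, Israel J. Math. \textbf{96} (1996), 449--468.

\bibitem{PS} C.~Pagano and M.~Shusterman, \emph{High rank and multiplicity in random and perfect profinite groups}, arXiv:2609.30200.

\end{thebibliography}

\end{document}
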